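\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calV}{\mathcal{V}}
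\newcommand{\calX}{\mathcal{X}}

\begin{document}
\baselineskip=14pt

\begin{center}
{\Large\bf Integers represented by families of binary fewnomials:\\
a proof without Baker's inequality}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent
{\bf Abstract.} Fouvry and Waldschmidt counted the integers represented by a family of forms
\[
a_0X^{kr}+a_1X^{k(r-1)}Y^k+\cdots+a_rY^{kr},
\]
where $r$ is fixed and the coefficients in degree $d=kr$ are bounded by $\exp(\eta d/\log d)$. They control the forms of large degree by quoting a general lower bound for linear forms in logarithms. We replace this bound by an elementary argument of about one page, based on the binomial formula and on column operations in one determinant. The resulting proof allows coefficients up to $\exp(\eta d)$, and it bounds the number of representations of an integer $m\ne0$ by $O(|m|^\epsilon)$.

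\section{Introduction}

In \cite{FW1,FW2,FW3}, Fouvry and Waldschmidt study the set of values of an infinite family of binary forms. Any finite part of such a family is covered by known theorems on one or two forms. The problem is therefore to show that the forms of large degree, taken all together, represent few integers. For binomials \cite{FW2} and for fewnomials \cite{FW3}, this is deduced from Baker's inequality in the version of \cite[Corollary 9.22]{W}, whose proof occupies several chapters of that book.

We give a proof of the main theorem of \cite{FW3} in which this step is done from scratch. The outside results that remain concern one or two fixed forms; they are stated in \S\ref{SS:fixed}. We first recall the notation of \cite{FW3}.

\subsection{About binary forms}

For $d\geqslant3$, we write $\Bin(d,\Z)$ for the set of integral binary forms of degree $d$ and nonzero discriminant. Two such forms $F$, $G$ are {\em $\Q$--isomorphic} if $G=F\circ\gamma$ for some $\gamma\in\GL(2,\Q)$. The stabilizer of $F$ in $\GL(2,\Q)$ is $\Aut(F,\Q)$, and $A_F$ is the area of $\{(x,y)\in\R^2:|F(x,y)|\leqslant1\}$. We put
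\[
\calV_F(N)=F(\Z^2)\cap[-N,N],\qquad C_F=\lim_{N\to\infty}N^{-2/d}\,\sharp\calV_F(N);
\]
the limit exists by a theorem of Stewart and Xiao \cite{SX}.

A form has {\em squared arguments} if it is a polynomial in $X^2$ and $Y^2$. It is then fixed by the group $\mathbf D_2$ of the four matrices $\mathrm{diag}(\pm1,\pm1)$. A form with squared arguments is called {\em $\Q$--rigid} if $\Aut(F,\Q)=\mathbf D_2$, and any other form is called $\Q$--rigid if $\Aut(F,\Q)\subset\{\pm\Id\}$. We set $A_F^\star=A_F/2$ for the forms with squared arguments and $A_F^\star=A_F$ for the others.

The error terms involve the exponent $\vartheta_d<2/d$ of \cite{FW1}:
\[
\vartheta_3=\frac{24\sqrt3+73}{60\sqrt3+73},\qquad
\vartheta_d=\frac{2\sqrt d+9}{4d\sqrt d-6\sqrt d+9}\ \ (4\leqslant d\leqslant20),\qquad
\vartheta_d=\frac1{d-1}\ \ (d\geqslant21).
\]

\subsection{About families of fewnomials}

\begin{definition}
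Let $r\geqslant1$. An {\em $r$--fewnomial} is a form
\begin{equation}\label{Eq:F}
F(X,Y)=Y^{kr}h\bigl((X/Y)^k\bigr),\qquad h(T)=a_0T^r+\cdots+a_r\in\Z[T],
\end{equation}
where $k$ is an integer with $kr\geqslant3$, $a_0a_r\ne0$, and $h$ has simple roots. It lies in $\Bin(kr,\Z)$, and its {\em height} is
\[
\calA^\star(F)=\max\{2,|a_0|,\dots,|a_r|\}.
\]
A {\em family} of $r$--fewnomials is a set $\calF$ of them such that, for each $d$, the subset $\calF_d$ of forms of degree $d$ is finite. It is {\em $\Q$--homography--free} if no two distinct members are $\Q$--isomorphic.
\end{definition}

Given $\calF$, let
\begin{align*}
\calG_{\geqslant d}(m)&=\bigl\{(x,y,F)\in\Z^2\times\calF:\ \deg F\geqslant d,\ \max\{|x|,|y|\}\geqslant2,\ F(x,y)=m\bigr\},\\
\calR_{\geqslant d}(N)&=\bigl\{m\in\Z:\ |m|\leqslant N,\ \calG_{\geqslant d}(m)\ne\emptyset\bigr\}.
\end{align*}
The least degree $>d$ occurring in $\calF$ is denoted by $d^\dag$. If there is none, we read $2/d^\dag$ as $0$.

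\subsection{The main result}

\begin{theorem}\label{Th:main}
Let $r\geqslant1$ and $\epsilon>0$, and put
\begin{equation}\label{Eq:eta}
\eta=\min\left\{\frac{2^{-3200r^2}}{3r},\ \frac{\epsilon}{9(r+1)}\right\}.
\end{equation}
Let $\calF$ be a family of $r$--fewnomials such that, for some $d_0\geqslant3$,
\begin{equation}\label{Eq:height}
\calA^\star(F)\leqslant\exp(\eta\deg F)\quad\text{for all $F\in\calF$ with $\deg F\geqslant d_0$.}
\end{equation}
Then the following statements hold for every $d\geqslant3$.

\smallskip\noindent
{\rm(a)} For each integer $m\ne0$ the set $\calG_{\geqslant d}(m)$ is finite, and $\sharp\calG_{\geqslant d}(m)=O(|m|^\epsilon)$.

\smallskip\noindent
{\rm(b)} If $\calF$ is $\Q$--homography--free, then for $N\geqslant1$
\[
\sharp\calR_{\geqslant d}(N)=\Bigl(\sum_{F\in\calF_d}C_F\Bigr)N^{2/d}+O\Bigl(N^{\max\{\vartheta_d+\epsilon,\,2/d^\dag\}}\Bigr).
\]
{\rm(c)} If moreover the forms of $\calF$ are $\Q$--rigid, then the coefficient of $N^{2/d}$ is
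\[
\frac1{\gcd(d,2)}\sum_{F\in\calF_d}A_F^\star.
\]
The implied constants depend only on $r$, $d$, $\epsilon$ and on the finitely many $F\in\calF$ with $d\leqslant\deg F<d_0$. For $d\geqslant d_0$ they thus depend only on $r$, $d$, $\epsilon$.
\end{theorem}

This contains \cite[Theorem 1.4]{FW3}, which assumes the stronger bound $\exp(\eta\ell/\log\ell)$ for the heights in degree $\ell\geqslant d_0$ and has the exponent $(1/d)+\epsilon$ in (a). The hypothesis does not restrict the forms of degree $<d_0$, and the error terms in \cite{FW3} depend on them as well. Remark \ref{Rk:eta} shows that the numerical value of $\eta$ given in \cite{FW3} is also covered.

\subsection{About the method and earlier work}

If the form \eqref{Eq:F} is unusually small at $(x,y)$, then $(x/y)^k$ is close to a root $\theta$ of $h$. The bound on the height then forces $\alpha=|x/y|$ to be close to $1$. Hence $\alpha^n$ is very well approximated by a polynomial in $n$, the beginning of the binomial expansion of $(1+(\alpha-1))^n$. We use this to make a nonzero determinant too small.

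The scheme is that of Laurent's interpolation determinants \cite{La,LMN}, a version of Schneider's method, with the binomial polynomials introduced into the subject by Fel'dman. That numbers close to $1$ give better estimates is an idea of Shorey \cite{Sh}. It was applied to $ax^n-by^n=c$ by Mignotte \cite{Mi} and to roots of rational numbers by Bugeaud \cite{Bu}. The importance of the linear form $k\log\alpha-\log\theta$ is shown in \cite{BB}, and Lombardo \cite{Lo} has recently refined Laurent's determinant for special forms of this shape. Effective approximation to roots of high order has also been obtained outside Baker's theory, by the Thue--Siegel principle \cite{Bo} and by holonomy bounds \cite{CDT}.

The known estimates for two logarithms give inequalities like our Proposition \ref{Prop:key} with much better constants; our contribution is the short proof. We keep only two blocks of columns in Laurent's matrix, and we make the first twice as wide as the second. Nonvanishing then comes down to comparing two leading coefficients, and the upper bound to subtracting columns. No complex analysis, Siegel lemma, general zero estimate or theory of heights is required.

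The Diophantine argument is in \S\ref{SS:tool}. One count (\S\ref{SS:count}) then serves for all parts of the theorem (\S\ref{SS:end}), so that the regular families of \cite{FW2} and a separate treatment of $d<d_0$ are not needed either.

\section{Proof of Theorem \ref{Th:main}}

\subsection{Known results on fixed forms}\label{SS:fixed}

\begin{theorem}\label{Th:known}
Let $d\geqslant3$, $F,G\in\Bin(d,\Z)$, $\epsilon>0$ and $N\geqslant1$.

\smallskip\noindent
{\rm(i)} We have $\sharp\calV_F(N)=C_FN^{2/d}+O_{F,\epsilon}(N^{\vartheta_d+\epsilon})$. If $\Aut(F,\Q)$ is $\{\Id\}$, $\{\pm\Id\}$ or $\mathbf D_2$, then $C_F$ is $A_F$, $A_F/2$ or $A_F/4$ respectively.

\smallskip\noindent
{\rm(ii)} If $F$ and $G$ are not $\Q$--isomorphic, then $\sharp\bigl(\calV_F(N)\cap\calV_G(N)\bigr)=O_{F,G,\epsilon}(N^{\vartheta_d+\epsilon})$.

\smallskip\noindent
{\rm(iii)} For an integer $m\ne0$, the equation $F(x,y)=m$ has $O_{F,\epsilon}(|m|^\epsilon)$ solutions in $\Z^2$.
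\end{theorem}

Item (i) is \cite[Theorems 1.1 and 1.2]{SX}; the exponent given there is at most $\vartheta_d$, see \cite[\S2.1]{FW1}. Item (ii) is \cite[Theorem 1.1]{FW1}. Both are used in \cite{FW3}, and both estimates are implied by the theorem to be proved (take $r=d$ and a family of one or two forms). Item (iii) is the classical quantitative form of Thue's theorem. It is due to Mahler \cite{Ma} for irreducible forms; for the general case see \cite{St}, as quoted in \cite[\S2]{SX}. For the exponent $(1/d)+\epsilon$ in (a), Thue's finiteness theorem would suffice (Remark \ref{Rk:Thue}).

\subsection{Diophantine tool}\label{SS:tool}

We shall use Cauchy's bound: if a polynomial has leading coefficient $a$ and all its coefficients have modulus at most $H$, then each root $\theta$ satisfies $|a\theta|\leqslant|a|+H\leqslant2H$.

\begin{proposition}\label{Prop:key}
Let $r\geqslant1$ and $k\geqslant q\geqslant4$ be integers, and put $\rho=2^{-40rq}$. Let $\theta\in\C^\times$ be a root of a polynomial $h\in\Z[T]$ of degree $r$ whose coefficients have modulus at most $2^{k-1}$. Let $x$, $y$ be positive integers such that $\alpha=x/y$ satisfies $1-\rho\leqslant\alpha<1$. Then
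\[
|\alpha^k-\theta|\geqslant y^{-40rk/q}.
\]
\end{proposition}

\begin{proof}
Let $\Lambda=|\alpha^k-\theta|$; we may assume $\Lambda\leqslant1$. From $1/y\leqslant1-\alpha\leqslant\rho$ we get $y\geqslant2^q$. Define
\[
R=\lfloor k/q\rfloor,\qquad S=\lceil(\log_2y)/q\rceil,\qquad K=RS,\qquad B=2^{kS}.
\]
Both rounded numbers are at least $1$, so rounding changes them by a factor at most $2$. Therefore
\begin{equation}\label{Eq:param}
y^R\leqslant B\leqslant y^{2k/q},\qquad \rho^K\leqslant B^{-20r},\qquad 3K\leqslant kS\leqslant B.
\end{equation}
To each pair of integers $(u,v)$ with $0\leqslant u\leqslant R$ and $0\leqslant v<3S$ we attach
\[
n=u+kv,\qquad w=\alpha^u\theta^v,
\]
and the row of length $3K$
\begin{equation}\label{Eq:row}
\left(\binom n0,\dots,\binom n{2K-1},\ \ \binom n0w,\dots,\binom n{K-1}w\right).
\end{equation}
Since $n\leqslant3kS$, each binomial coefficient here is at most $2^n\leqslant B^3$. Consequently, if in $3K$ of these rows the numbers $w$ are replaced by any complex numbers of modulus at most $t$, the resulting determinant has modulus at most
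\begin{equation}\label{Eq:trivial}
(3K)!\,B^{9K}t^K\leqslant(B^{12}t)^K.
\end{equation}

\smallskip\noindent
$\bullet$ {\bf The rows \eqref{Eq:row} have rank $3K$.}
Otherwise there are $P,Q\in\C[T]$, not both zero, with $\deg P<2K$ and $\deg Q<K$, such that $P(n)=Q(n)w$ for every pair $(u,v)$. Replacing $u$ by $u+1$ changes $(n,w)$ into $(n+1,\alpha w)$. Hence the polynomial
\[
P(T+1)Q(T)-\alpha P(T)Q(T+1)
\]
vanishes at the $3K$ integers $u+kv$ with $0\leqslant u<R$ and $0\leqslant v<3S$, which are distinct because $R\leqslant k$. Its degree is less than $3K$, so it is zero. As $\alpha\ne1$, the leading coefficients show that $P=0$ or $Q=0$. Since $w\ne0$, the other polynomial vanishes at the same $3K$ integers, and it is zero too. This is a contradiction.

We may thus fix $3K$ rows with determinant $\Delta\ne0$.

\smallskip\noindent
$\bullet$ {\bf Upper bound for $|\Delta|$.}
Let $p(T)=\sum_{i=0}^{K-1}\binom Ti(\alpha-1)^i$. The binomial formula, applied to $(1+(\alpha-1))^n$ and to $(\alpha^k+(\theta-\alpha^k))^v$, gives
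\[
|\alpha^n-p(n)|\leqslant2^n\rho^K,\qquad
|w-\alpha^n|=\alpha^u|\theta^v-\alpha^{kv}|\leqslant2^v\Lambda.
\]
Thus $|w-p(n)|\leqslant B^3(\Lambda+\rho^K)$. For $j<K$ the polynomial $\binom Tjp(T)$ has degree less than $2K$, so the column of its values at the integers $n$ is a linear combination of the first $2K$ columns. It follows that $\Delta$ does not change when each $w$ is replaced by $w-p(n)$. By \eqref{Eq:trivial},
\begin{equation}\label{Eq:upper}
|\Delta|^{1/K}\leqslant B^{15}(\Lambda+\rho^K).
\end{equation}

\smallskip\noindent
$\bullet$ {\bf Lower bound for $|\Delta|$.}
Let $a$ be the leading coefficient of $h$ and let $D=y^Ra^{3S}$, so that $|D|\leqslant B^4$. The number $a\theta$ is an algebraic integer, and its conjugates have modulus at most $2^k$ by Cauchy's bound. Hence
\[
Dw=x^uy^{R-u}a^{3S-v}(a\theta)^v
\]
is an algebraic integer whose conjugates have modulus at most $y^R2^{3kS}\leqslant B^4$. Replacing each $w$ by $Dw$ turns $\Delta$ into $D^K\Delta$. This is therefore a nonzero algebraic integer of $\Q(\theta)$, and by \eqref{Eq:trivial} its conjugates have modulus at most $B^{16K}$. Its norm is a nonzero rational integer and $[\Q(\theta):\Q]\leqslant r$, whence
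\begin{equation}\label{Eq:lower}
1\leqslant B^{4K}|\Delta|\cdot B^{16(r-1)K}.
\end{equation}

\smallskip
Together, \eqref{Eq:upper} and \eqref{Eq:lower} give $\Lambda+\rho^K\geqslant B^{-16r-3}\geqslant2B^{-20r}$. By \eqref{Eq:param} we conclude that $\Lambda\geqslant B^{-20r}\geqslant y^{-40rk/q}$.
\end{proof}

\begin{corollary}\label{Cor:lower}
Let $r\geqslant1$, $0<\delta<1$, $q=\lceil40r/\delta\rceil$ and $\rho=2^{-40rq}$. Let $F$ be an $r$--fewnomial of degree $kr$ with $\calA^\star(F)\leqslant\rme^{\rho k/3}$. Then, for all $(x,y)\in\Z^2$ with $F(x,y)\ne0$,
\[
|F(x,y)|\geqslant\max\{|x|,|y|\}^{(1-\delta)kr}.
\]
\end{corollary}

\begin{proof}
Put $H=\calA^\star(F)$. Since $H\geqslant2$ and $\rho\leqslant1/q\leqslant\delta\log2$, we have
\begin{equation}\label{Eq:H}
8\leqslant4H\leqslant H^3\leqslant\rme^{\rho k}\leqslant2^{\delta k}.
\end{equation}
In particular $k\geqslant1/\rho\geqslant q$ and $H\leqslant2^{k-1}$.

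The claim is clear if $\max\{|x|,|y|\}=1$, and also if $|x|=|y|$, since $y^{kr}$ then divides $F(x,y)$. Exchanging the variables or changing their signs turns $F$ into an $r$--fewnomial of the same height. So we may assume $0\leqslant x<y$ and $y\geqslant2$. With $\alpha=x/y$ and $h$ as in \eqref{Eq:F},
\[
F(x,y)=a_0y^{kr}\prod_{h(\theta)=0}(\alpha^k-\theta),
\]
and it is enough to prove $|\alpha^k-\theta|\geqslant y^{-\delta k}$ for each of the $r$ roots.

Suppose that this fails for a root $\theta$. Then $|\alpha^k-\theta|<2^{-\delta k}\leqslant1/(4H)$, while Cauchy's bound for the reciprocal polynomial of $h$ gives $|\theta|\geqslant1/(2H)$. By \eqref{Eq:H} we obtain $\alpha^k>1/(4H)\geqslant\rme^{-\rho k}$, hence $\alpha>\rme^{-\rho}\geqslant1-\rho$. Proposition \ref{Prop:key} now yields $|\alpha^k-\theta|\geqslant y^{-40rk/q}\geqslant y^{-\delta k}$, a contradiction.
\end{proof}

\subsection{Asymptotic estimate}\label{SS:count}

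\begin{lemma}\label{Lemma:count}
Let $r$, $\epsilon$, $\eta$ be as in Theorem \ref{Th:main}. For $N\geqslant1$, let $\calT(N)$ be the set of triples $(x,y,F)$, where $(x,y)\in\Z^2$ and $F$ is an $r$--fewnomial, such that
\[
\deg F\geqslant12/\epsilon,\quad \calA^\star(F)\leqslant\exp(\eta\deg F),\quad\max\{|x|,|y|\}\geqslant2,\quad0<|F(x,y)|\leqslant N.
\]
Then $\sharp\calT(N)=O_{r,\epsilon}(N^\epsilon)$.
\end{lemma}

\begin{proof}
For such a triple, put $\ell=\deg F$ and $\calX=\max\{|x|,|y|\}$. By \eqref{Eq:eta}, Corollary \ref{Cor:lower} applies with $\delta=1/2$, for which $\rho=2^{-3200r^2}$. It gives $2^{\ell/2}\leqslant\calX^{\ell/2}\leqslant N$, so that
\[
\ell\leqslant3\log N,\qquad\calA^\star(F)\leqslant N^{3\eta},\qquad\calX\leqslant N^{\epsilon/6}.
\]
Counting the choices for $\ell$, for $a_0,\dots,a_r$ and for $x,y$, we find
\[
\sharp\calT(N)\leqslant(3\log N)\,(3N^{3\eta})^{r+1}(3N^{\epsilon/6})^2\leqslant3^{r+4}N^{2\epsilon/3}\log N.\qedhere
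\]
\end{proof}

\subsection{End of the proof of Theorem \ref{Th:main}}\label{SS:end}

Consider the finite set
\[
\calE=\bigl\{F\in\calF:\ d\leqslant\deg F<\max\{d_0,\,d+1,\,12/\epsilon\}\bigr\},
\]
which contains $\calF_d$. By \eqref{Eq:height}, its members of degree $\geqslant d_0$ lie in a finite set depending only on $r$, $d$, $\epsilon$. We apply Theorem \ref{Th:known} only to forms of $\calE$, so the implied constants have the stated dependence. For $0<|m|\leqslant N$, every triple $(x,y,F)\in\calG_{\geqslant d}(m)$ with $F\notin\calE$ belongs to $\calT(N)$.

\smallskip
(a) The triples of $\calG_{\geqslant d}(m)$ with $F\in\calE$ number $O(|m|^\epsilon)$ by Theorem \ref{Th:known} (iii). So do the others, by Lemma \ref{Lemma:count} with $N=|m|$.

\smallskip
(b) Let $\calV=\bigcup_{F\in\calF_d}\calV_F(N)$. We have
\[
0\leqslant\sum_{F\in\calF_d}\sharp\calV_F(N)-\sharp\calV\leqslant\sum_{\substack{F,G\in\calF_d\\F\ne G}}\sharp\bigl(\calV_F(N)\cap\calV_G(N)\bigr),
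\]
so Theorem \ref{Th:known} (i) and (ii) give
\[
\sharp\calV=\Bigl(\sum_{F\in\calF_d}C_F\Bigr)N^{2/d}+O(N^{\vartheta_d+\epsilon}).
\]
An element of $\calV\smallsetminus\calR_{\geqslant d}(N)$ is a value of some $F\in\calF_d$ on $\{-1,0,1\}^2$, and there are $O(1)$ of these. A nonzero element of $\calR_{\geqslant d}(N)\smallsetminus\calV$ either lies in $\calV_F(N)$ for some $F\in\calE$ of degree $\geqslant d^\dag$, or comes from a triple of $\calT(N)$. By Theorem \ref{Th:known} (i) and Lemma \ref{Lemma:count}, there are $O(N^{2/d^\dag}+N^\epsilon)$ such elements. This proves (b).

\smallskip
(c) Let $F\in\calF_d$ be $\Q$--rigid. Its group of automorphisms is $\{\Id\}$ if $d$ is odd, $\mathbf D_2$ if $F$ has squared arguments, and $\{\pm\Id\}$ otherwise. In each case Theorem \ref{Th:known} (i) gives $C_F=A_F^\star/\gcd(d,2)$. \qed

\section{Comments}

\begin{remark}\label{Rk:eta}
Let $\eta'>0$ be arbitrary, and suppose that $\calA^\star(F)\leqslant\exp(\eta'\ell/\log\ell)$ for all $\ell\geqslant d_0$ and $F\in\calF_\ell$. For any $\epsilon>0$, condition \eqref{Eq:height} then holds with $d_0$ replaced by $d_0'=\max\{d_0,\lceil\exp(\eta'/\eta)\rceil\}$. The forms of $\calF$ with degree in $[d_0,d_0')$ lie in a finite set depending only on $r$, $\epsilon$, $\eta'$. So all the conclusions of Theorem \ref{Th:main} hold for every $\epsilon>0$, with the original $d_0$ and with constants depending also on $\eta'$. In particular one may take $\eta'=1$, or the value $\epsilon(2^{80}3^{15}r^{4r})^{-1}$ of \cite{FW3}.
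\end{remark}

\begin{remark}\label{Rk:Thue}
For $d\geqslant d_0$ and $|m|\geqslant2$, the bound $\sharp\calG_{\geqslant d}(m)=O(|m|^{(1/d)+\epsilon})$ of \cite{FW3} can be obtained with no outside result, by counting as is done there. Assume $\epsilon\leqslant1$, take $\delta=\epsilon/(1+\epsilon)$ in Corollary \ref{Cor:lower}, and decrease $\eta$ so that $\eta\leqslant\rho/(3r)$. A triple of $\calG_{\geqslant d}(m)$ then has $|x|\leqslant|m|^{(1+\epsilon)/d}\leqslant|m|^{(1/d)+(\epsilon/3)}$. As in Lemma \ref{Lemma:count}, there are $O(|m|^{\epsilon/3}\log|m|)$ possible forms $F$, and each pair $(x,F)$ leaves at most $2r$ values of $y$. The finiteness of $\calG_{\geqslant d}(m)$ for $d<d_0$ then follows from Thue's theorem.
\end{remark}

\begin{remark}
Apart from the value of $\eta$, condition \eqref{Eq:height} cannot be relaxed. As in an example of \cite{FW2}, the $r$--fewnomials $X^{kr}-(2^{kr}-3)Y^{kr}$ have height less than $2^{kr}$, and all of them take the value $3$ at $(2,1)$. Thus (a) is false with $\eta=\log2$.
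\end{remark}

\end{document}
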